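# The strength exponent of degree weighted recurrence networks for the Lorenz attractor and for colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Jacob, Harikrishnan, Misra and Ambika indicates that the node strengths of a degree weighted recurrence network from a chaotic attractor follow a power law $s^{-\gamma}$ below a cutoff, with an index that reflects the fractal structure. We prove a power law at small strength for a class of Lorenz attractors that includes the classical one, and we determine its index exactly:
$$\gamma=\frac{\lambda_u-2\lambda_s}{2(\lambda_u-\lambda_s)}.$$
Here $\lambda_u$ and $-\lambda_s$ are the unstable and weak stable eigenvalues at the origin. The classical parameters give $\gamma=0.3544\ldots$, while the reported fit is $0.33\pm0.05$. The law holds up to uniform constants on a range of strengths whose logarithmic width diverges as the threshold decreases. The index does not depend on the transverse fractal structure. We also prove that correlated Gaussian noise has a power law, with an explicit index that takes every value below $1/2$.

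## I. INTRODUCTION

Networks built from time series are widely used to describe the geometry of attractors. In a recurrence network (RN), the nodes are the reconstructed states, and two nodes are linked when their distance is at most a threshold $\epsilon$ [1,2]. For long series, the measures of the network estimate functionals of the invariant measure [3].

Jacob et al. [4] introduced a weighted recurrence network (WRN), in which a link is weighted by the degrees of its ends. They fitted the strength histograms of several chaotic systems by $s^{-\gamma}e^{-s/c}$ and obtained $\gamma=0.33\pm0.05$ for the Lorenz attractor. They proposed that the power law occurs for every chaotic attractor, that it separates chaos from noise, and that $\gamma$ expresses the fractal structure. The nature of this last connection was left open.

The closest analytical work is that of Zou et al. [5]. They relate power laws in the degree distribution to power laws in the invariant density, with explicit results for interval maps. In particular, a zero of the density of the cusp map produces a power law at small degree. The vanishing of the density at the endpoints of the Lorenz cusp map was studied by Gianfelice et al. [6], and a recent preprint [7] uses the Lorenz interval map to study rare visits to the origin. Our starting point is the same mechanism. However, the invariant measure of the Lorenz flow is singular, so the density formula of [5] does not apply to it. The results on its dimensions in [8,9] do not give the distribution of the masses of small balls either.

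Here we determine the lower tail of that distribution, and hence of the strength distribution, for the three-dimensional flow with its fractal structure included. No assumption is made on how closely the separatrices of the origin return to it. This is what allows the classical parameters to be covered.

Section II relates strengths to the invariant measure and specifies the flows. Section III states and proves the results, first for chaos and then for noise. Section IV discusses their consequences and limits.

## II. WEIGHTED RECURRENCE NETWORKS AND THE INVARIANT MEASURE

Throughout, $c$ and $C$ are positive constants, independent of $\epsilon$ and $N$, which may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$.

### A. Node strength and the mass of small balls

Let $z_1,\dots,z_N\in\mathbb R^M$ be the nodes, and fix any norm. Write $j\sim i$ if $j\ne i$ and $|z_i-z_j|\le\epsilon$, and let $k_i$ be the degree of node $i$. The weights and strengths of [4] are
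$$w_{ij}=\frac{\sqrt{k_ik_j}}{k_{\max}},\qquad s_i=\sum_{j\sim i}w_{ij}.\tag{1}$$

Let $n_i(r)$ count the nodes within distance $r$ of $z_i$, including $z_i$. The nodes within $\epsilon/2$ of $z_i$ are mutually linked, and neighbors of neighbors lie within $2\epsilon$. Therefore
$$\big(n_i(\epsilon/2)-1\big)^2\le k_{\max}s_i\le n_i(2\epsilon)^2.\tag{2}$$

**Lemma 1.** *Suppose that the empirical measure $P_N$ of the nodes converges weakly to $P$. Put $G_r(t)=P\{z:P(B(z,r))\le t\}$. For fixed $\epsilon,t_0>0$, uniformly in $t\ge t_0$ as $N\to\infty$,*
$$G_{3\epsilon}(t/2)-o(1)\le \frac1N\#\{i:k_{\max}s_i\le N^2t^2\}\le G_{\epsilon/3}(2t)+o(1).$$

*Proof.* By Prokhorov's characterization of weak convergence, there are $\delta=\delta_N\to0$ such that $P_N(A)\le P(A^\delta)+\delta$ and $P(A)\le P_N(A^\delta)+\delta$ for all Borel sets $A$. Here $A^\delta$ is the $\delta$-neighborhood of $A$.

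If $k_{\max}s_i\le N^2t^2$, then by (2) every $z$ within $\delta$ of $z_i$ satisfies $P(B(z,\epsilon/2-2\delta))\le t+1/N+\delta$. This gives the upper bound. If $P(B(z,3\epsilon))\le t/2$ and $N$ is large, every node within $\delta$ of $z$ has $n_i(2\epsilon)\le Nt$. This gives the lower bound. ∎

### B. Lorenz flows and their reconstruction

Let $\phi_\tau$ be a smooth flow in $\mathbb R^3$ with an attractor $\mathcal A$ containing one equilibrium $O$. The eigenvalues at $O$ are $\lambda_u,-\lambda_s,-\lambda_{ss}$, where $0<\lambda_s<\lambda_u<\lambda_{ss}$. We measure time in units of $1/\lambda_u$ and set
$$\alpha=\frac{\lambda_s}{\lambda_u},\qquad \beta=\frac{\lambda_{ss}}{\lambda_u},\qquad a=\frac{1-\alpha}{\alpha},\qquad b=\frac{1+a}{a}=\frac1{1-\alpha}.$$

The flow has a global cross-section $\Sigma$ with coordinates $(x,y)\in I\times I$, where $I=[-1,1]$. It is part of a slightly larger transversal disc that meets $\mathcal A$ only in $\Sigma$. The return map $R$ is defined and injective for $x\neq0$. The return time is $\log(1/|x|)+O(1)$ and exceeds some $T_0>0$. The first three hypotheses describe the usual geometric Lorenz model.

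**(H1)** On the halves $\Sigma_\pm=\{\pm x>0\}$,
$$R(x,y)=(f(x),g(x,y))=\big(f_\pm(|x|^\alpha),\,g_\pm(|x|^\alpha,y|x|^\beta)\big).$$
The functions $f_\pm,g_\pm$ are $C^{1+\eta}$ for some $\eta>0$, and $|f_\pm'|$ and $|\partial_2g_\pm|$ are bounded away from zero.

**(H2)** The map $f$ increases on each half of $I$, with $f(0^\mp)=\pm1$ and $-1<f(-1)<0<f(1)<1$. Every open interval has an iterate that contains $(0,1)$. Writing $R^n=(f^n,g_n)$, we have $(f^n)'\ge c\Lambda^n$ and $|\partial_yg_n|\le C\Lambda^{-n}$ for some $\Lambda>1$.

**(H3)** The flow is linear in the coordinates
$$(X,Y,Z)=(xe^{\tau},\,ye^{-\beta\tau},\,e^{-\alpha\tau}).\tag{3}$$
More precisely, for every $X_0$, the map $(X,Y,Z)\mapsto\phi_\tau(x,y)$ extends to a $C^1$ local diffeomorphism, conjugating the linear flow to $\phi$, near the closure of the region $\tau\ge-1$, $|X|\le X_0$.

We add a dissipation condition.

**(H4)** For some $\kappa$ with $1/\beta\le\kappa<1-\alpha$, we have $(f^n)'\,|\partial_yg_n|^\kappa\le C$ for all $n$.

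Let $\nu=h(x)\,dx$ be the absolutely continuous invariant probability measure of $f$, and let $\mu_\Sigma$ be its $R$-invariant lift. The physical measure $\mu$ of the flow is locally a constant multiple of $\mu_\Sigma\times d\tau$. We write $m_r(p)=\mu(B(p,r))$.

For the classical equations
$$\dot x_1=10(x_2-x_1),\quad \dot x_2=28x_1-x_2-x_1x_3,\quad \dot x_3=x_1x_2-\tfrac83x_3,\tag{4}$$
we use the following published facts. The attractor is a geometric Lorenz attractor, with a cross-section and a quotient map as in (H2). This is Tucker's theorem [10], as set out in Section 2 of [11] and Section 2 of [12]. The measure $\mu$ is mixing [11]. A neighborhood of the attractor carries an invariant strong stable foliation of class $C^{1+\eta}$ [12,13].

These facts give the forms (H1) and (H3). The eigenvalues $(-11\pm\sqrt{1201})/2$ and $-8/3$ are nonresonant, so Sternberg's theorem provides smooth linearizing coordinates near $O$. Replace the coordinates $(X,Z)$ of a point by those of the intersection of its strong stable leaf with the invariant plane $Y=0$. This change is $C^{1+\eta}$, keeps the flow linear, and straightens the leaves. Choose $\Sigma$ to be a union of leaves which, near $x=0$, flows in a fixed time into a plane $Z=\text{const}$, and pull the coordinates back from that plane. The remainder of each return is a regular flow of bounded duration, which supplies $f_\pm$ and $g_\pm$. We verify (H4) in Section III C.

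The network is built from observations $E(p)$ of the states $p$, subject to one condition.

**(H5)** The map $E:\mathcal A\to\mathbb R^M$ is Lipschitz. There is a finite set $D\subset\mathcal A\setminus\{O\}$ such that, for every neighborhood $V$ of $D$,
$$|E(p)-E(p')|\ge c_V|p-p'|\qquad(p\in\mathcal A\setminus V,\ p'\in\mathcal A).$$

The full state vector and every smooth delay embedding satisfy (H5) with $D$ empty. The set $D$ accommodates the uniform deviate transformation used in [4]. Suppose that the observable attains its extreme values on $\mathcal A$ at finitely many points other than $O$. Suppose also that its distribution has a bounded density, bounded below on compact subsets of the interior of its range. Its distribution function is then Lipschitz and degenerates only at the two ends. Applying that function to each coordinate of a delay embedding therefore preserves (H5).

Since $\mu$ is mixing, $P_N\to E_*\mu$ for every sampling step and $\mu$-almost every initial state. Using empirical ranks in place of the distribution function does not change this limit.

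## III. STRENGTH DISTRIBUTION OF THE WEIGHTED RECURRENCE NETWORK

### A. Power law for Lorenz attractors

A common rescaling of all strengths does not affect the index. We use
$$\sigma_i=\frac{k_{\max}s_i}{(N\epsilon^2)^2},\qquad F_{N,\epsilon}(\sigma)=\frac1N\#\{i:\sigma_i\le\sigma\}.$$

**Theorem 1.** *Assume (H1)–(H5) and $P_N\to E_*\mu$. For every sufficiently small $\epsilon$ and all sufficiently large $N$,*
$$F_{N,\epsilon}(\sigma)\asymp J_\epsilon^{\,b}\,\sigma^{1-\gamma}\qquad\text{for}\quad C\epsilon^{2a}\le\sigma\le c\,\epsilon^{2\kappa/\alpha},\tag{5}$$
*where*
$$\gamma=\frac{1-2\alpha}{2(1-\alpha)}.\tag{6}$$
*The factor $J_\epsilon$, defined in (11), is independent of $\sigma$, $N$ and $E$.*

*The classical system (4) satisfies (H4) with $\kappa=1/\beta$. For this system $\gamma=0.3544\ldots$, and for small $\epsilon$ the range in (5) contains $[\epsilon^{6.87},\epsilon^{4.60}]$.*

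Since $\kappa/\alpha<a$, the ratio of the endpoints in (5) diverges as a power of $1/\epsilon$. Thus (5) determines the index uniquely. With logarithmic bins of a sufficiently large fixed ratio, it says that the number of nodes per unit strength is proportional to $s^{-\gamma}$, up to bounded factors.

### B. Origin of the power law

The attractor consists of sheets bounded by the two separatrices of $O$. On a sheet, the density vanishes like the $a$-th power of the distance to the edge. A ball detects this small density only if it meets no heavier sheet. The proof identifies the edges that are isolated at resolution $\epsilon$, and shows that they account for the low-strength nodes up to a constant factor. We take $\epsilon$ small throughout.

Put $d(u)=1-|u|$.

**Lemma 2.** *Almost everywhere, $h(u)\asymp d(u)^a$.*

*Proof.* The function $1/f'$ is Hölder on each branch, and $f$ is eventually expanding. By Keller's theorem [14], $h$ is bounded, and the integral over $u$ of its essential oscillation on $[u-\delta,u+\delta]$ tends to zero with $\delta$. Hence $h$ is bounded away from zero on some open interval $U$, since otherwise that oscillation would dominate $h$.

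By (H2), the iterates of $U$ cover $(0,1)\cup(-1,f(1))=(-1,1)$. The inequality $h(f^nw)\ge h(w)/(f^n)'(w)$ then bounds $h$ below on every compact subset of $(-1,1)$.

A point $u$ near $\pm1$ has just one preimage $w$. This preimage is near $0$, and $d(u)\asymp|w|^\alpha$. Consequently $h(u)=h(w)/f'(w)\asymp|w|^{1-\alpha}\asymp d(u)^a$. ∎

Write
$$u_n=f^n(u),\qquad L_n(u)=(f^n)'(u),\qquad \theta_n(u)=|\partial_yg_n(u,0)|.$$
By (H1), the functions $\log f'-(\alpha-1)\log|x|$ and $\log|\partial_yg|-\beta\log|x|$ are Hölder on each half of $\Sigma$. Vertical segments contract exponentially, so
$$|\partial_yg_n(u,y)|\asymp\theta_n(u),\qquad\theta_1(u)\asymp|u|^\beta,\qquad\theta_{n+j}(u)\asymp\theta_n(u)\theta_j(u_n).\tag{7}$$
Also $|\partial_xg|\le Cf'$, and the chain rule gives
$$|\partial_xg_n|\le C\sum_{j=1}^nL_j\Lambda^{-(n-j)}\le CL_n.\tag{8}$$

We need two facts about the image of $R$. First, $R(\Sigma_+)$ and $R(\Sigma_-)$ are separated by a positive gap. Indeed, they are disjoint, and closing either one adds only a tip over $x=-1$ or $x=1$. By (H2), the other does not approach that value of $x$.

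Second, for $(u,v),(u',v')\in R(\Sigma)$,
$$|v-v'|\le C\big(d(u)^{\beta/\alpha}+|u-u'|\big).\tag{9}$$
This is trivial unless $u$ and $u'$ are near the same endpoint. In that case both preimages lie in the same half of $\Sigma$, and (9) follows from (7), (8) and $d(f(w))\asymp|w|^\alpha$.

Fix $X_0\ge1$ so that $|X|\le X_0$ throughout every return. A *history* is a triple $(u,n,\tau)$ with $u_j\ne0$ for $0\le j<n$, with $\tau\ge0$, and with $|u_n|e^\tau\le X_0$. Its transverse contraction and area expansion are
$$\Theta=\theta_n(u)e^{-\beta\tau},\qquad J=L_n(u)e^{(1-\alpha)\tau}.$$
By (H2) and (H4),
$$\Theta\le C,\qquad c\le J\le L_n(u)e^\tau\le C\Theta^{-\kappa}.\tag{10}$$
The histories with $u=\pm1$ follow the separatrices. Define
$$J_\epsilon=\sup\{J:\ (\pm1,n,\tau)\text{ is a history with }\Theta\ge\epsilon\}.\tag{11}$$
Then $1\le J_\epsilon\le C\epsilon^{-\kappa}$.

**Lemma 3.** *(a) For each fixed $K>0$, $J_{K\epsilon}\asymp J_\epsilon$.*

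*(b) There is $c_0>0$ with the following property. If $(u,n,\tau)$ is a history with $\Theta\ge\epsilon$, and $w\in I$ satisfies $|w-u|\le c_0\epsilon^\kappa$, then $f^n$ is smooth between $u$ and $w$, and*
$$L_n(w)\asymp L_n(u),\qquad\theta_n(w)\asymp\theta_n(u),\qquad|w_n-u_n|e^\tau\le1.$$

*Proof.* (a) It suffices to take $K>1$ and to bound $J$ for a separatrix history $(u,n,\tau)$ with $\epsilon\le\Theta<K\epsilon$. Run through the earlier histories $(u,j,\tau')$ in order, with $0\le\tau'\le\log(1/|u_j|)$ for $j<n$ and $0\le\tau'\le\tau$ for $j=n$. By (7), the contraction starts at $1$ and varies continuously, apart from jumps by bounded factors. Some earlier history therefore has $K\epsilon\le\Theta'\le CK\epsilon$. Let $J'$ be its expansion.

If this history has $j<n$, put $\zeta=|u_j|e^{\tau'}\le1$. Then
$$J/J'\asymp\zeta^{\alpha-1}J(u_{j+1},n-j-1,\tau),\qquad \Theta/\Theta'\asymp\zeta^{\beta}\,\Theta(u_{j+1},n-j-1,\tau).$$
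By (10) and $\beta\kappa\ge1$, we get $J/J'\le C(\Theta'/\Theta)^\kappa\le CK^\kappa$. The same bound is immediate if $j=n$. Since $J'\le J_{K\epsilon}$, part (a) follows.

(b) Suppose inductively, for some $j<n$, that $f^j$ is smooth on the interval and that $L_i\le2L_i(u)$ there for all $i\le j$. For $w'$ in the interval and $i\le j$, (H4) and (7) give
$$\frac{|w'_i-u_i|}{|u_i|}\le\frac{2c_0\epsilon^\kappa L_i(u)}{|u_i|}\le Cc_0\Big(\frac{\epsilon}{\theta_{i+1}(u)}\Big)^\kappa\le Cc_0\Lambda^{-\kappa(n-i)}.$$
The last step uses $\epsilon\le\theta_n(u)\le C\Lambda^{-(n-i)}\theta_{i+1}(u)$.

For small $c_0$ it follows that $w'_j\neq0$. The Hölder property, summed over this geometric sequence, gives $|\log(L_{j+1}(w')/L_{j+1}(u))|\le\log2$. This closes the induction.

The same sum controls $\theta_n$, because by (8) the $y$ coordinates of $R^i(w,0)$ and $R^i(u,0)$ differ by at most $C|w_i-u_i|$. Finally, (10) gives $|w_n-u_n|e^\tau\le2c_0\epsilon^\kappa L_n(u)e^\tau\le Cc_0\le1$. ∎

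**Lemma 4.** *Let $p=\phi_\tau R^n(u,v)$, where $(u,v)\in R(\Sigma)$ and $(u,n,\tau)$ is a history with $\Theta\ge\epsilon$.*

*(a) If $d(u)^{\beta/\alpha}\Theta\le C_1\epsilon$ for a fixed $C_1$, then $m_{C\epsilon}(p)\ge c\,\epsilon^2d(u)^a/J$.*

*(b) There is a constant $K$ such that, if $\Theta\ge K\epsilon$, then $m_\epsilon(p)\le C\epsilon^2(d(u)+\epsilon)^a/J$.*

*Both statements remain true, with other constants, if $X_0$ is enlarged.*

*Proof.* The chart (3) is uniformly locally bi-Lipschitz, so we may work with cubes in the chart. Write $\xi=(x,y)=R^n(u,v)$, and use primes for a point within $O(\epsilon)$ of $p$. Since $Z\ge c\epsilon^{\alpha/\beta}\gg\epsilon$, we have $Z'\asymp Z$. From $x=XZ^{1/\alpha}$ and $y=YZ^{-\beta/\alpha}$,
$$|x'-x|\le C\epsilon,\qquad|y'-y|\le C\epsilon e^{\beta\tau}.\tag{12}$$

Let $U=\{u'\in I:|u'-u|\le c_0\epsilon^\kappa\}$. By the *sheet* we mean the points of the chart with $\xi'\in R^n(U\times I)$. By invariance, the $x$-projection of $\mu_\Sigma$ restricted to $R^n(U\times I)$ has density $h(u')/L_n(u')$ at $x'=f^n(u')$. Moreover,
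$$dx\,d\tau=\alpha^{-1}Z^a\,dX\,dZ,\qquad Z^a=e^{-(1-\alpha)\tau}.\tag{13}$$
By Lemmas 2 and 3(b), the measure on the sheet therefore projects near $p$ to the $(X,Z)$ plane with density
$$\asymp d(u')^a/J.\tag{14}$$

(a) We have
$$x'-x=(X'-X)Z'^{1/\alpha}+X\big(Z'^{1/\alpha}-Z^{1/\alpha}\big).$$
Thus we can choose a quadrant of the square $|X'-X|,|Z'-Z|\le\epsilon$ on which $x'-x$ has the sign of $-u$. Either sign will do if $u=0$.

Since $\epsilon\ll\epsilon^\kappa$ and $L_n\ge c$, each such $x'$ equals $f^n(u')$ for some $u'\in U$ with $|u'-u|\le C\epsilon$. As $f^n$ is increasing, the choice of sign gives $d(u')\ge d(u)/2$.

Almost every point of the sheet comes from a point $(u',v')\in R(\Sigma)$. For such points over the quadrant, (7)–(9) give
$$e^{-\beta\tau}|y'-y|\le C|x'-x|+C\Theta\big(d(u)^{\beta/\alpha}+\epsilon\big)\le C\epsilon.$$
Since $\beta/\alpha>1$, it follows that $|Y'-Y|\le C\epsilon$. The whole mass of the sheet over the quadrant thus lies in $B(p,C\epsilon)$. Now (14) proves (a).

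(b) By (14), it suffices to show that almost every point of $B(p,\epsilon)$ lies on the sheet, with $|u'-u|\le C\epsilon$. Almost every $\xi'$ has a full backward orbit. We claim that $R^{-j}\xi$ and $R^{-j}\xi'$ lie in the same half of $\Sigma$ for $1\le j\le n$.

Suppose this holds up to some $j<n$, the case $j=0$ being vacuous. Write $R^{-j}\xi=(\bar u,\bar v)$ and $R^{-j}\xi'=(\bar u',\bar v')$. The map $f^j$ is smooth between $\bar u$ and $\bar u'$, so $|\bar u-\bar u'|\le C\epsilon$. By (7), (8) and (12),
$$c\,\theta_j(\bar u)\,|\bar v-\bar v'|\le|y-y'|+C|x-x'|\le C\epsilon e^{\beta\tau}.$$
Since $\theta_j(\bar u)\ge c\theta_n(u)$, we obtain $|\bar v-\bar v'|\le C\epsilon/\Theta\le C/K$.

For large $K$, the two points are closer than the gap between $R(\Sigma_+)$ and $R(\Sigma_-)$. Their preimages then lie in the same half, which proves the claim. At $j=n$, expansion gives $|u'-u|\le C\epsilon$, as required. ∎

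**Proposition 5.** *Fix $K_0>0$. For $C\epsilon^a\le t\le c\,\epsilon^{\kappa/\alpha}$,*
$$\mu\{p:m_{K_0\epsilon}(p)\le\epsilon^2t\}\asymp(J_\epsilon t)^b.$$
*The lower bound remains true if the points of a sufficiently small fixed neighborhood $V$ of $D$ are discarded.*

*Proof.* By Lemma 3(a) and a rescaling of $\epsilon$ and $t$, it suffices to prove each bound for one value of $K_0$.

*Upper bound.* Take $K_0$ large. Write a typical point as $p=\phi_\tau\xi$, where $\xi$ is its last crossing of $\Sigma$, and suppose that $m_{K_0\epsilon}(p)\le\epsilon^2t$.

First suppose that $e^{-\beta\tau}<\epsilon$, so that $Z<\epsilon^{\alpha/\beta}$. All points over the rectangle $|X'-X|\le\epsilon$, $Z\le Z'\le Z+\epsilon$ have $|Y'|\le C\epsilon$. Their coordinate $x'$ is near $0$, where $h\asymp1$. By (13), $m_{K_0\epsilon}(p)\ge c\epsilon^2Z^a$, and so $Z^a\le Ct$. By (13) again, these points have total measure at most
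$$C\int_0^{(Ct)^{1/a}}Z^a\,dZ\le Ct^b\le C(J_\epsilon t)^b.$$

Now suppose that $e^{-\beta\tau}\ge\epsilon$. Let $n\ge0$ be the largest integer for which $(u,v)=R^{-n}\xi$ gives a history with $\Theta\ge\epsilon$. Let $w$ be the $x$ coordinate of $R^{-n-1}\xi$. Maximality and (7) give $|w|^\beta\Theta\le C\epsilon$, and (H1) gives $d(u)\le C|w|^\alpha$. Lemma 4(a) therefore applies, and with (10) it yields
$$d(u)^a\le CtJ\le Ct\epsilon^{-\kappa}\le(c_0\epsilon^\kappa)^a.\tag{15}$$
The last inequality uses $t\le c\epsilon^{\kappa/\alpha}$ and $1/\alpha=1+a$.

Let $\omega=\pm1$ be the endpoint near $u$. By (15) and Lemma 3(b),
$$J\asymp J(\omega,n,\tau),\qquad\Theta(\omega,n,\tau)\ge c\epsilon,\qquad|\omega_n|e^\tau\le X_0+1.$$
For each pair $(\omega,n)$ that occurs, let $\tau_n$ be the largest $\tau$ satisfying the last two inequalities. By invariance of $\mu_\Sigma$ and Lemma 2, this pair contributes at most
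$$C\int_0^{\tau_n}\nu\{u:d(u)^a\le CtJ(\omega,n,\tau)\}\,d\tau\le C\int_0^{\tau_n}\big(tJ(\omega,n,\tau)\big)^b\,d\tau\le C\big(tJ(\omega,n,\tau_n)\big)^b.$$
Here we used that $J^b$ is proportional to $e^\tau$.

The triple $(\omega,n,\max(\tau_n-1,0))$ is a history with contraction at least $c\epsilon$. Hence $J(\omega,n,\tau_n)\le CJ_\epsilon$ by Lemma 3(a). Let $n_*$ be the largest $n$ that occurs with $\omega$. For $n<n_*$ we have $\omega_n\ne0$, and
$$J(\omega,n,\tau_n)\le CL_{n+1}(\omega)\le C\Lambda^{-(n_*-n)}L_{n_*}(\omega)\le C\Lambda^{-(n_*-n)}J_\epsilon.$$
Summing over $n$ and $\omega$ gives $C(J_\epsilon t)^b$.

*Lower bound.* Take $K_0=1$ and a large constant $K'$. By Lemma 3(a), there is a history $(\omega,n,\tau)$ with $\omega=\pm1$, $\Theta\ge K'\epsilon$ and $J\asymp J_\epsilon$. Put $\delta=(c_1tJ)^{1/a}$, where $c_1$ is small. As in (15), $\delta\le c_0\epsilon^\kappa$.

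Consider the points
$$p=\phi_{\tau'}R^n(u,v),\qquad(u,v)\in R(\Sigma),\quad|u-\omega|\le\delta,\quad\tau\le\tau'\le\tau+T_0.$$
By Lemma 3(b), they have contraction at least $K\epsilon$, expansion comparable to $J$, and bounded $|u_n|e^{\tau'}$. Lemma 4(b) gives
$$m_\epsilon(p)\le C\epsilon^2(\delta^a+\epsilon^a)/J\le\epsilon^2t,$$
since $c_1$ is small and $t\ge C\epsilon^a$.

All return times exceed $T_0$, so the parametrization of these points is injective. Their measure is therefore at least
$$c\,\nu\{u:|u-\omega|\le\delta\}\ge c\,\delta^{1+a}\ge c\,(J_\epsilon t)^b.$$

Finally, $D$ is finite and contains no equilibrium. By the flow box theorem, we can choose $V$ so small that every orbit segment of duration $T_0$ spends at most half its time in $V$. Discarding $V$ then costs at most a factor of two. ∎

*Proof of (5) and (6).* Let $P=E_*\mu$. By (H5), $P(B(E(p),r))\ge m_{cr}(p)$ for all $p\in\mathcal A$, and $P(B(E(p),r))\le m_{Cr}(p)$ for $p\notin V$. Proposition 5 shows that both $G_{\epsilon/3}(2\epsilon^2t)$ and $G_{3\epsilon}(\epsilon^2t/2)$ are comparable to $(J_\epsilon t)^b$.

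Put $t=\sqrt\sigma$ and apply Lemma 1 at the level $\epsilon^2t$. For fixed $\epsilon$, its errors are absorbed once $N$ is large. We obtain $F_{N,\epsilon}(\sigma)\asymp J_\epsilon^b\sigma^{b/2}$, and $1-b/2$ is the number (6). ∎

### C. The classical parameters

It remains to verify (H4) for (4). In this subsection we use the original unit of time. The estimates are of the kind used to bound the Lyapunov dimension [15].

Put $w=x_3-28$ and $Q=x_2^2+w^2$. Then
$$\dot Q=-2Q-\tfrac{10}3w^2-\tfrac{448}3w\le-2Q+1673.$$
After a bounded time, every orbit starting on $\Sigma$ therefore satisfies $Q\le29^2$.

Use the coordinates $(x_1/q,x_2,x_3)$ with $q^2=10/29$. The symmetric part of the Jacobian matrix is $\mathrm{diag}(-10,-1,-8/3)$ plus an off-diagonal matrix of norm
$$\tfrac12\sqrt{(10/q-qw)^2+q^2x_2^2}\le\tfrac12(10/q+29q)=\sqrt{290}<17.03.$$
Thus the least singular value of $D\phi_T$ is at least $ce^{-27.03T}$. Since $\det D\phi_T=e^{-41T/3}$, areas grow by a factor of at most $Ce^{13.37T}$.

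Let $T$ be the duration of $n$ returns. The flow is uniformly transverse to $\Sigma$. Applying the area bound to the plane spanned by the vector field and $\partial_x$ gives $L_n\le Ce^{13.37T}$. The determinant gives $L_n|\partial_yg_n|\asymp e^{-41T/3}$. Hence, for $1/2\le\kappa\le1$,
$$L_n|\partial_yg_n|^\kappa\le C\exp\Big[\big(13.37(1-\kappa)-\tfrac{41}3\kappa\big)T\Big]\le C.$$

The eigenvalues give
$$\alpha=\frac{16}{3(\sqrt{1201}-11)}=0.22545\ldots,\qquad\frac1\beta=\frac{\sqrt{1201}-11}{\sqrt{1201}+11}=0.5181\ldots$$
So $1/2<1/\beta<1-\alpha$, and (H4) holds with $\kappa=1/\beta$. Substitution gives $\gamma=0.3544\ldots$, $2a=6.870\ldots$ and $2\kappa/\alpha=4.596\ldots$ This completes the proof of Theorem 1. ∎

### D. Colored noise

The same formula holds for linear noise, with a different eigenvalue in place of $\alpha$.

**Theorem 2.** *Consider a stationary ergodic Gaussian series whose $M$-dimensional delay vectors have a nonsingular correlation matrix $\Gamma\ne\mathrm{Id}$. Let $\ell\in(0,1)$ be the least eigenvalue of $\Gamma$, and let $q$ be its multiplicity. Construct the WRN after transforming the series to uniform deviates, and let $v$ be the volume of the unit ball.*

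*Almost surely, as $N\to\infty$ and then $\epsilon\to0$, the empirical law of $k_{\max}s_i/(Nv\epsilon^M)^2$ converges weakly. The distribution function of the limit satisfies*
$$F(\sigma)\sim C\sigma^{1-\gamma}\big(\log(1/\sigma)\big)^{q/2-1}\quad(\sigma\to0),\qquad\gamma=\frac{1-2\ell}{2(1-\ell)}.\tag{16}$$

*Proof.* By ergodicity, $P_N$ converges weakly to the Gaussian copula $P$, whose density $\rho$ is continuous in the open unit cube. Put $m(z)=P(B(z,\epsilon))$, which is a continuous function.

Weak convergence to an absolutely continuous measure is uniform over convex sets [16]. Apply this first to $P_N$ and then to $\sqrt m\,P_N$. Uniformly in $i$, we get $k_i/N=m(z_i)+o(1)$ and
$$\frac{k_{\max}s_i}{N^2}=W_\epsilon(z_i)+o(1),\qquad W_\epsilon(z)=\sqrt{m(z)}\int_{B(z,\epsilon)}\sqrt m\,dP.$$
The function $W_\epsilon$ is continuous, and $W_\epsilon/(v\epsilon^M)^2\to\rho^2$ pointwise in the open cube. Thus $F$ is the distribution function of $\rho^2$ under $P$.

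The copula density is the ratio of the normal densities with covariances $\Gamma$ and $\mathrm{Id}$. Diagonalize $\Gamma$, with eigenvalues $\ell_j$. Under $P$, the variable $\rho^2$ has the law of
$$(\det\Gamma)^{-1}\exp\Big(-\sum_j(1-\ell_j)\xi_j^2\Big),$$
where the $\xi_j$ are independent standard normal variables.

Write $\exp\sum_j(1-\ell_j)\xi_j^2=AB$, where $A$ contains the terms with $\ell_j=\ell$. Put $\vartheta=1/(2(1-\ell))$. The chi-square tail gives
$$\Pr(A>y)\sim Cy^{-\vartheta}(\log y)^{q/2-1}.$$
The independent factor $B$ has a finite moment of some order greater than $\vartheta$. Under these conditions, Breiman's lemma [17] states that $\Pr(AB>y)\sim\mathbb E[B^\vartheta]\Pr(A>y)$. Taking $y=1/(\sigma\det\Gamma)$ proves (16). ∎

For a first-order autoregressive process, $\Gamma=(\varrho^{|i-j|})$, where $\varrho$ is the correlation at one delay. For every $M\ge2$, the eigenvalue $\ell$ passes continuously from $1$ to $0$ as $\varrho$ goes from $0$ to $1$. Every index below $1/2$ therefore occurs. For $M=2$ we have $\ell=1-\varrho$, so $\varrho=1-\alpha=0.7745\ldots$ reproduces the classical Lorenz index exactly.

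## IV. DISCUSSION AND CONCLUSION

We have proved a power law for the small strengths of the WRN of the Lorenz attractor and expressed its index in closed form. The index is the same for all norms and for all reconstructions that satisfy (H5). This establishes, for these flows, the independence of embedding dimension observed in [4].

The results also answer, for Lorenz flows, the question of how $\gamma$ is related to the fractal structure. The transverse map $g$ and the strong stable eigenvalue affect the amplitude and the range of (5), but they do not enter (6). The index depends only on $\lambda_s/\lambda_u$, and it is positive exactly when $\lambda_u>2\lambda_s$. By Theorem 2, the same index occurs for noise with a smooth density, so its value alone cannot establish chaos or fractality.

Chaos and fractality are not sufficient for a scaling range either. The natural measure of the baker map $(x,y)\mapsto(2x\bmod1,(y+2\lfloor2x\rfloor)/3)$ is the product of length and the Cantor measure. All small balls of radius $r$ centered on its attractor have mass comparable to $r^{1+\log2/\log3}$. By (2), for a long typical orbit in these coordinates, all strengths lie within a factor of one another that is independent of $\epsilon$.

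Both theorems are asymptotic. The range in (5) lies far in the lower tail, and resolving it requires series much longer than those in [4]. The agreement of $0.354$ with the fitted $0.33\pm0.05$ is therefore suggestive, but it is not a numerical test of Theorem 1. For the same reason, Theorem 2 does not dispute the finite-sample fits for noise in [4]. We have not verified (H5) for the particular three-dimensional reconstruction used there, although the upper bound in (5) needs only that $E$ be Lipschitz. The exponential cutoff, and the indices of the Rössler, Ueda, Hénon and Lozi attractors, are not determined here.

## References

[1] N. Marwan, J. F. Donges, Y. Zou, R. V. Donner and J. Kurths, Phys. Lett. A **373**, 4246 (2009).

[2] R. V. Donner, Y. Zou, J. F. Donges, N. Marwan and J. Kurths, New J. Phys. **12**, 033025 (2010).

[3] J. F. Donges, J. Heitzig, R. V. Donner and J. Kurths, Phys. Rev. E **85**, 046105 (2012).

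[4] R. Jacob, K. P. Harikrishnan, R. Misra and G. Ambika, *Degree weighted recurrence networks for the analysis of time series data*, arXiv:1709.05042.

[5] Y. Zou et al., EPL **98**, 48001 (2012).

[6] M. Gianfelice, F. Maimone, V. Pelino and S. Vaienti, Commun. Math. Phys. **313**, 745 (2012).

[7] *A formula for determining where chaotic trajectories rarely visit: theory and examples*, arXiv:2612.47162.

[8] S. Galatolo and M. J. Pacifico, Ergodic Theory Dynam. Systems **30**, 1703 (2010).

[9] T. Caby and M. Gianfelice, *On the generalized dimensions of physical measures of chaotic flows*, arXiv:2309.07575.

[10] W. Tucker, Found. Comput. Math. **2**, 53 (2002).

[11] S. Luzzatto, I. Melbourne and F. Paccaut, Commun. Math. Phys. **260**, 393 (2005).

[12] V. Araújo, I. Melbourne and P. Varandas, Commun. Math. Phys. **340**, 901 (2015).

[13] V. Araújo and I. Melbourne, Bull. London Math. Soc. **49**, 351 (2017).

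[14] G. Keller, Z. Wahrsch. Verw. Gebiete **69**, 461 (1985).

[15] C. R. Doering and J. D. Gibbon, Dynam. Stability Systems **10**, 255 (1995).

[16] R. Ranga Rao, Ann. Math. Statist. **33**, 659 (1962).

[17] L. Breiman, Theory Probab. Appl. **10**, 323 (1965).
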